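\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfM}{\mathsf{M}}

\begin{document}
\title[Position and momentum at no asymptotic cost]{Measuring position and momentum together at no asymptotic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single observable whose statistics give the position and momentum densities of every state. In any state of finite energy, $n$ runs yield both densities with asymptotically no larger error than $n$ sharp position measurements and $n$ further sharp momentum measurements. On exponentially bounded states both errors attain the exact minimax constant over all quantum measurements. The construction extends to any countable family of quadratures.\\
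PACS numbers: 03.65.Ta, 03.65.Wj, 02.50.Tt
\end{abstract}

\maketitle

No observable has sharp position and sharp momentum as its marginals. An experimenter who holds $n$ copies of a state and wants both distributions therefore seems to have two options. The copies can be divided between two sharp measurements, or they can all be subjected to an approximate joint measurement whose noise is removed afterwards. Either way, accuracy is lost.

Busch, Kiukas and Lahti \cite{BKL} showed that the second option works in principle: the marginal moments of a suitable covariant phase space observable determine both distributions if these are exponentially bounded. The method was applied to further measurement models in \cite{KLS}. Fourier deconvolution identifies the distributions in all states \cite{HLY,Schultz}, even for some informationally incomplete observables \cite{Schultz}. These results assume exact statistics. The statistical error of such indirect measurements was studied in \cite{DPS}, and trade-offs for two spin components in \cite{KSU,BA}. Recent comparisons of measurement schemes for Gaussian and nearly Gaussian states include \cite{Chen,GDB}.

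Here we show that, to leading order, the loss can be avoided altogether. We construct one fixed observable, measured separately on each copy, with three properties. It gives both densities in every state by an explicit linear formula (A). In every state of finite energy it gives each of them as accurately as if \emph{all} the copies had been spent on the corresponding sharp measurement (B). On the states considered in \cite{BKL} it is asymptotically optimal among all measurements, whereas dividing the copies loses at least a factor of two and the Husimi measurement converges more slowly than any power of $n$ (C). Property (A) is shared by the sample division, and the new content lies in (B) and (C).

We first recall how accuracy is quantified. Let $p$ be the position density of a state $\rho$ on $L^2(\R)$, and let $\vp(t)=\tr[\rho e^{itQ}]$. Suppose that a measurement with outcome $\omega$ admits functions $F_t(\omega)$ with expectation $\Ex F_t=\vp(t)$, and put $v(t)=\Ex|F_t|^2$. Write $\bra t\ket=\sqrt{1+t^2}$, and fix a nonzero $\kappa\in L^2(\R)$ with $\bra t\ket\kappa(t)$ bounded. From $n$ independent outcomes one forms the kernel estimator with resolution $1/K$,
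\begin{equation}\label{estimator}
\tilde p(x)=\frac1{2\pi}\int e^{-itx}\,\kappa(t/K)\,\frac1n\sum_{i=1}^nF_t(\omega_i)\,dt .
\end{equation}
If $p\in L^2(\R)$, Plancherel's theorem gives for the error $R=\Ex\|\tilde p-p\|_2^2$
\begin{equation}\label{risk}
R=\frac1{2\pi}\int|1-\kappa(t/K)|^2|\vp(t)|^2dt
+\frac1{2\pi n}\int|\kappa(t/K)|^2\big(v(t)-|\vp(t)|^2\big)dt .
\end{equation}
The first term is the bias, and to remove it one lets $K\to\infty$ with $n$. The measurement enters only through $v$.

For a sharp position measurement, $F_t(x)=e^{itx}$ and $v=1$. We denote the resulting error by $R^0$. If position is measured only with probability $\nu$, then $v=1/\nu$. Deconvolution of the marginal of the phase space observable generated by a state $T$ has $v(t)=|\tr[Te^{itQ}]|^{-2}$, which tends to infinity by the Riemann--Lebesgue lemma. Our aim is to have $v\approx1$ at most frequencies, for position and momentum at once.

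The idea is as follows. Since $e^{itQ}$ shifts momentum by $t$, the value $\vp(t)$ for large $t$ contains the interference of the bright core of the state with its faint high-momentum tail. Attenuating the core reduces these fringes and their shot noise by the same factor. Hence the position measurement needs all of that tail but only a small share of the core. The momentum measurement needs another small share of the core and the tail at large positions, which lies in a different part of phase space. Attenuation of a bright background is familiar from phase contrast microscopy \cite{Zernike} and from postselected metrology near a known pure state \cite{JA,Salvati}. We use it for an unknown state and at all scales together, by means of a paraproduct decomposition \cite{Bony}.

It takes no more work to treat any finite or infinite sequence of quadratures
$$
Q_j=Q\cos\theta_j+P\sin\theta_j,\qquad P_j=-Q\sin\theta_j+P\cos\theta_j,\qquad j=1,2,\ldots,
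$$
with angles distinct modulo $\pi$. Position and momentum correspond to $\theta_1=0$, $\theta_2=\pi/2$. These relations hold on $D(Q)\cap D(P)=D(Q_j)\cap D(P_j)$, and each selfadjoint pair $(Q_j,P_j)$ is unitarily equivalent to $(Q,P)$. Put $\Gamma_1=1$ and $\Gamma_j=\max_{i<j}|\sin(\theta_j-\theta_i)|^{-1}$ for $j>1$.

Let $c_r$ be the even function which equals $1$ on $[0,r]$, vanishes on $[r+1,\infty)$ and is linear in between. Put $M_{-1}=0$ and $M_k=c_{4^{k+1}}$ for $k\ge0$, and put $L_0=0$ and $L_k=c_{2^k}$ for $k\ge1$. Define
\begin{equation}\label{filters}
H_k=M_k-M_{k-1},\qquad N_k=\tfrac12(M_k+M_{k-1})-L_k,\qquad k\ge0 .
\end{equation}
The filters $L_k,H_k,N_k$ take values in $[0,1]$, have Lipschitz constant at most $1$, and vanish outside $[-4^{k+1}-1,4^{k+1}+1]$. For $k\ge1$, $H_k$ vanishes on $[-4^k,4^k]$ and $N_k$ on $[-2^k,2^k]$. Also, $\sum_kH_k=1$. We shall use the fact that, for a bounded Lipschitz function $f$ and $\psi\in D(Q)$,
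\begin{equation}\label{comm}
Qf(P)\psi=f(P)Q\psi+if'(P)\psi .
\end{equation}
The attenuation factors are
\begin{gather*}
\eps_k=2^{-k/2},\qquad a_k(x)=\big(\eps_k/\bra x\ket\big)^{1/2},\qquad b_k(x)=\big(1+\eps_k\bra x\ket\big)^{-1/2},\\
\eta_{jk}=(1+d_{jk})^{-1/2},\qquad d_{jk}=24\cdot2^j\,\Gamma_j^2\,(k+1)(k+2)\,2^{-k/4}.
\end{gather*}
The apparatus has output ports labelled $(j,k,s,\pm)$, $s=1,2$, with Kraus operators
\begin{equation}\label{kraus}
\begin{aligned}
A_{jk1}^\pm&=\frac{\eta_{jk}}{\sqrt2}\,\big(a_k(Q_j)L_k(P_j)\pm b_k(Q_j)H_k(P_j)\big),\\
A_{jk2}^\pm&=\frac{\eta_{jk}}{\sqrt2}\,\big(a_k(Q_j)N_k(P_j)\pm a_k(Q_j)H_k(P_j)\big).
\end{aligned}
\end{equation}
Behind each port, $Q_j$ is measured sharply. Thus our observable $\sfM$ assigns the effect $A^*1_Y(Q_j)A$ to the event that the object leaves through the port with Kraus operator $A$ and the reading lies in the Borel set $Y$. One further outcome, with the effect $I-\sum A^*A$, records no detection.

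For this to define an observable we must prove that $\sum A^*A\le I$. This is where the different quadratures compete, and we use an almost orthogonality argument. For each $(j,k)$, the brackets in \eqref{kraus} contain four contractions of the form $u(Q_j)f(P_j)$. Denote the collection of all of them by $(B_\alpha)$. The cross terms cancel in the sum over $\pm$, so that $\sum A^*A=\sum_\alpha\eta_\alpha^2B_\alpha^*B_\alpha$. Call $b_k(Q_j)H_k(P_j)$ \emph{strong} and the other three \emph{weak}. A weak operator has norm at most $2^{-k/4}$. We claim that if $B$ and $B'$ have indices $(j,k)$ and $(j',k')$, then
\begin{equation}\label{overlap}
\|B'B^*\|\le6\,\Gamma_j\Gamma_{j'}\,2^{-\max(k,k')/4},
\end{equation}
unless both are strong and $j=j'$.

By symmetry we may assume $k\ge k'$. The claim is clear if $k=0$ or if $B$ is weak, so let $B$ be strong and $k\ge1$. If $j=j'$, then $B'$ is weak. For $k'\le k-2$ the two filters have disjoint supports and $B'B^*=0$, and otherwise $\|B'\|\le2^{-(k-1)/4}$.

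Now let $j\ne j'$, and write $B=u(Q_j)H_k(P_j)$ and $B'=u'(Q_{j'})f(P_{j'})$. Both $u(x)^2$ and $u'(x)^2$ are at most $1/(\eps_k|x|)$. Setting $u$ and $u'$ to zero for $|x|>2^k$ therefore changes $B'B^*$ by at most $2\cdot2^{-k/4}$ in norm. With these truncated functions and unit vectors $\xi,\xi'$, put
$$
\zeta=\sigma(P_j)u(Q_j)\xi,\qquad\zeta'=f(P_{j'})u'(Q_{j'})\xi',\qquad\sigma(x)=H_k(x)/x .
$$
The matrix element to be estimated is $\bra\zeta'|P_j\zeta\ket$. The function $\sigma$ is bounded by $4^{-k}$ and has Lipschitz constant at most $2\cdot4^{-k}$, so \eqref{comm} gives
$$
\|\zeta\|\le4^{-k},\quad\|Q_j\zeta\|\le(2^k+2)4^{-k},\quad\|\zeta'\|\le1,\quad\|Q_{j'}\zeta'\|\le2^k+1 .
$$
With $\theta=\theta_{j'}-\theta_j$ we have $\sin\theta\,P_j\zeta=Q_{j'}\zeta-\cos\theta\,Q_j\zeta$, and hence
$$
|\sin\theta|\,|\bra\zeta'|P_j\zeta\ket|\le\|Q_{j'}\zeta'\|\,\|\zeta\|+\|Q_j\zeta\|\le(2^{k+1}+3)4^{-k}\le4\cdot2^{-k}.
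$$
Since $|\sin\theta|^{-1}\le\Gamma_j\Gamma_{j'}$, this proves \eqref{overlap}.

The excluded pairs are controlled by $\sum_kH_k^2\le1$. By the Cauchy--Schwarz inequality in the spectral representation of $P_j$, this gives $\|\sum_kH_k(P_j)b_k(Q_j)\xi_k\|^2\le\sum_k\|\xi_k\|^2$ for each $j$. For all other pairs, \eqref{overlap} gives $\|B_\alpha B_\beta^*\|\le g_\alpha g_\beta$ with $g_\alpha=\sqrt6\,\Gamma_j2^{-k/8}$. The numbers $d_{jk}$ were chosen so that
$$
\sum_\alpha\frac{g_\alpha^2}{d_\alpha}=\sum_{j,k}\frac{2^{-j}}{(k+1)(k+2)}\le1 .
$$
For any finite family of vectors $\xi_\alpha$ it follows that
$$
\Big\|\sum_\alpha B_\alpha^*\xi_\alpha\Big\|^2\le\sum_\alpha\|\xi_\alpha\|^2+\Big(\sum_\alpha g_\alpha\|\xi_\alpha\|\Big)^2\le\sum_\alpha(1+d_\alpha)\|\xi_\alpha\|^2 .
$$
Thus $(\xi_\alpha)\mapsto\sum_\alpha\eta_\alpha B_\alpha^*\xi_\alpha$ is a contraction. So is its adjoint $\psi\mapsto(\eta_\alpha B_\alpha\psi)$, and this is the required inequality $\sum A^*A\le I$.

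We turn to the reconstruction. Fix $j$, suppress it in the notation, and work in the representation where $Q_j$ is multiplication by $x$. Let $q_{ks}^\pm(x)$ be the probability density of the reading $x$ at the port $(j,k,s,\pm)$, and define the weights
$$
w_{k1}=\frac1{\eta_k^2a_kb_k},\qquad w_{k2}=\frac1{\eta_k^2a_k^2}.
$$
The identities and the bounds on $v$ derived below are affine in $\rho$, so we verify them for a vector state $\psi$. Writing $f\psi$ for $f(P_j)\psi$, we obtain from \eqref{kraus}
\begin{equation}\label{fringes}
\begin{aligned}
w_{k1}(q_{k1}^+-q_{k1}^-)&=2\,{\rm Re}\big(\overline{L_k\psi}\,H_k\psi\big),\\
w_{k2}(q_{k2}^+-q_{k2}^-)&=2\,{\rm Re}\big(\overline{N_k\psi}\,H_k\psi\big).
\end{aligned}
\end{equation}
By \eqref{filters} these two terms add up to $|M_k\psi|^2-|M_{k-1}\psi|^2$. The sum over $k$ telescopes, and $M_k(P_j)\to I$ strongly. This proves our first statement.

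\medskip
\noindent(A) \emph{In every state, and for every $j$, the density $p$ of $Q_j$ is obtained from the statistics of $\sfM$ as the $L^1$-convergent series}
\begin{equation}\label{reconstruction}
p=\sum_{k=0}^\infty\ \sum_{s=1,2}w_{ks}\,(q_{ks}^+-q_{ks}^-).
\end{equation}
\smallskip

To estimate $\vp(t)=\tr[\rho e^{itQ_j}]$ we use only those ports which can contribute at the frequency $t$. By the supports of the filters, the Fourier transform of the first term in \eqref{fringes} vanishes at $t$ unless $k\ge1$ and
$$
|t|\in I_k=[\,4^k-2^{k+1},\ 4^{k+1}+2^{k+1}\,],
$$
and that of the second vanishes unless $|t|\le4^{k+2}$. Call $(k,1)$, respectively $(k,2)$, \emph{active} at $t$ if the corresponding condition holds. Let $F_t=\pm w_{ks}(x)e^{itx}$ if the outcome is the reading $x$ at a port $(j,k,s,\pm)$ with $(k,s)$ active, and let $F_t=0$ for all other outcomes. By \eqref{reconstruction}, $\Ex F_t=\vp(t)$ whenever $v(t)$ is finite.

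Assume now that the state has finite energy, that is,
$$
\En=\tr[\rho(2+Q^2+P^2)]=\tr[\rho(2+Q_j^2+P_j^2)]<\infty .
$$
In the following, $C$ denotes constants depending only on $\theta_1,\ldots,\theta_j$ and $\kappa$. For each filter $f$, Eq.~\eqref{comm} gives $\|(Q_j+i)f\psi\|\le2\|\bra Q_j\ket\psi\|$. Since $2\|\bra Q_j\ket\psi\|\,\|\bra P_j\ket\psi\|\le\En$, we get
$$
\int\bra x\ket\,|f\psi|^2dx\le\|(Q_j+i)f\psi\|\,\|f\psi\|\le\En\,\sup_x\frac{f(x)}{\bra x\ket}.
$$
The supremum is at most $1$ for $L_k$, and at most $2^{-k}=\eps_k^2$ for $H_k$ and $N_k$. The contributions of the active ports to $v(t)$ are therefore
\begin{align*}
\int w_{k1}^2(q_{k1}^++q_{k1}^-)&=\frac1{\eta_k^2}\int\Big(\frac{|L_k\psi|^2}{b_k^2}+\frac{|H_k\psi|^2}{a_k^2}\Big)\le(1+d_k)(1+2\eps_k\En),\\
\int w_{k2}^2(q_{k2}^++q_{k2}^-)&=\frac1{\eta_k^2}\int\frac{|N_k\psi|^2+|H_k\psi|^2}{a_k^2}\le(1+d_k)\,2\eps_k\En .
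\end{align*}
Let $m(t)$ be the number of intervals $I_k$, $k\ge1$, containing $|t|$. All active pairs have $4^{k+2}\ge|t|$, and $d_k+\eps_k\le C2^{-k/5}$. Summing a geometric series, we find
\begin{equation}\label{vbound}
v(t)\le m(t)+C\En\bra t\ket^{-1/10}.
\end{equation}
Only consecutive intervals $I_k$ meet, and $I_k\cap I_{k+1}$ has length $6\cdot2^k$ and lies in $[2\cdot4^k,\infty)$. Hence $m\le2$, and $m=1$ on $[-K,K]$ apart from a set of measure at most $C\sqrt K$. It follows that
$$
\int_{-K}^K\max\{v(t)-1,0\}\,dt\le C\En K^{9/10},\qquad K\ge1 .
$$
We insert this in \eqref{risk}. On the range $2^lK\le|t|\le2^{l+1}K$, $l\ge0$, we have $|\kappa(t/K)|^2\le C4^{-l}$, so the contributions of these ranges are summable and $R-R^0\le C\En K^{9/10}/n$. On the other hand, $|\psi(x)|^2\le\|\psi\|\,\|P_j\psi\|$ gives $\|p\|_2^2\le\|p\|_\infty\le\En$, and so $R^0\ge(K\|\kappa\|_2^2-C\En)/(2\pi n)$. This establishes the main result.

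\medskip
\noindent(B) \emph{In every state of finite energy, for every $j$, every $n\ge1$ and every $K\ge C\En$, the error $R$ of the estimator \eqref{estimator} of the density of $Q_j$, based on $n$ measurements of $\sfM$, satisfies}
\begin{equation}\label{main}
R\le\big(1+C\En K^{-1/10}\big)\,R^0 ,
\end{equation}
\emph{where $R^0$ is the error obtained from $n$ sharp measurements of $Q_j$. The same $n$ outcomes serve for all $j$.}
\medskip

The observable does not depend on $\rho$, $\En$, $n$, $K$ or $\kappa$, and the factor in \eqref{main} tends to one however slowly $K$ grows. For comparison, dividing the copies equally among $l$ quadratures gives $v=l$. There is no conflict with the noise relations for unbiased joint measurements \cite{AG}. They constrain the estimators at each fixed pair of frequencies, whereas any bounded range of frequencies contributes only $O(1/n)$ to a variance of order $K/n$.

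It is natural to ask whether some other measurement or estimator does better still. Let $h_0,h_1,\ldots$ be the Hermite functions. For $\gamma>0$ and $\Lambda>\Lambda_0=\|e^{\gamma|Q|}h_0\|^2$, let
$$
\cS=\big\{\rho\ :\ \tr[\rho e^{2\gamma|Q|}]\le\Lambda,\ \ \tr[\rho e^{2\gamma|P|}]\le\Lambda\big\},
\qquad r_n=\frac{\log n}{2\pi\gamma\,n}.
$$
The union of these classes is the set of states with exponentially bounded position and momentum distributions, on which the method of \cite{BKL} operates. By the worst-case error of an estimator we mean $\sup_{\rho\in\cS}\Ex\|\tilde p-p\|_2^2$.

\medskip
\noindent(C) \emph{As $n\to\infty$, the following hold.}
\begin{itemize}
\item[(i)] \emph{With $n$ measurements of $\sfM$, the worst-case errors for position and for momentum can both be made at most $(1+o(1))r_n$.}
\item[(ii)] \emph{For any measurement on $\rho^{\otimes n}$ and any estimator, each of the two worst-case errors is at least $(1-o(1))r_n$.}
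\item[(iii)] \emph{If a fraction $\nu\in(0,1)$ of the copies, fixed or chosen by coin tosses, is used for sharp position and the rest for sharp momentum, then for any estimators the two worst-case errors are at least $(1-o(1))r_n/\nu$ and $(1-o(1))r_n/(1-\nu)$.}
\item[(iv)] \emph{With $n$ Husimi measurements and any estimator, each worst-case error is at least $c\,e^{-2\gamma\sqrt{8\log n}}$, where $c=c(\gamma,\Lambda)>0$.}
\end{itemize}
\medskip

Exact constants of this type are known for classical analytic densities \cite{Schipper} and for the Wigner function in ideal homodyne tomography \cite{GA}, and (iv) reflects the known slowness of Gaussian deconvolution \cite{Fan}. The point of (C) is that one observable attains the unrestricted quantum optimum for two incompatible quantities simultaneously.

The class $\cS$ is invariant under the Fourier transform, and the arguments for momentum are the same as those for position, so we give only the latter. Since $e^{itQ}$ shifts momentum by $t$, the operator $e^{-\gamma|P|}e^{itQ}e^{-\gamma|P|}$ has norm at most $e^{-\gamma|t|}$. Thus $|\vp(t)|\le\Lambda e^{-\gamma|t|}$ on $\cS$. With $\kappa=1_{[-1,1]}$ and $K=(\log n)/(2\gamma)$, Eq.~\eqref{risk} gives $R^0\le r_n+\Lambda^2/(2\pi\gamma n)$. As $\En$ is bounded on $\cS$, (i) follows from (B).

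For (ii) and (iii) we use the van Trees method \cite{GL}. Fix $\delta\in(0,\frac12)$ and put
$$
\ell=\log n,\quad J=\Big\lfloor\frac{(1-2\delta)^2\ell^2}{8\gamma^2}\Big\rfloor,\quad \beta=n^{\delta-1},\quad \Delta=\frac{\ell}{\sqrt n},\quad g(x)=e^{-x^2/\ell^{3/2}}.
$$
The operator $g(P)$ is convolution with a Gaussian probability density of variance $2\ell^{-3/2}$. Let $e_i=h_i-g(P)h_i$ for $1\le i\le J$, and write $e_y=\sum_iy_ie_i$ for $y\in\R^J$. These functions are real, $\|e_y\|\le|y|$, and $\|e_i\|_\infty\le2$ because $\|h_i\|_\infty\le1$. For $y\in[-\Delta,\Delta]^J$ consider the states
$$
\rho_y=\frac1{Z}\Big(|\psi_y\ket\bra\psi_y|+\beta\sum_{i=1}^J|e_i\ket\bra e_i|\Big),\qquad\psi_y=h_0+e_y,
$$
where $Z=Z(y)$ normalizes the trace. All limits below are uniform in $y$. We have $Z\to1$ and $|\nabla Z|\le2\|h_0-g(P)h_0\|+2|y|\to0$.

These states belong to $\cS$ for large $n$. Indeed, normal ordering gives
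$$
\bra h_i|e^{\pm2\gamma Q}h_i\ket=e^{\gamma^2}\sum_{l=0}^i\binom il\frac{(2\gamma^2)^l}{l!}\le e^{\gamma^2+2\gamma\sqrt{2i}}\le e^{\gamma^2}n^{1-2\delta},
$$
and likewise for $P$. The operator $g(P)$ is bounded, uniformly in $n\ge2$, in each of the norms $\|e^{\gamma|Q|}\cdot\|$ and $\|e^{\gamma|P|}\cdot\|$. Hence $e_i$ is $O(n^{1/2-\delta})$ in both norms. Since $J\Delta n^{1/2-\delta}\to0$ and $J\beta n^{1-2\delta}\to0$, both exponential moments of $\rho_y$ tend to $\Lambda_0<\Lambda$.

Next we bound the Fisher information in a unit direction $u\in\R^J$, by the argument of \cite{BC}. The real unit vector
$$
\Phi_y=Z^{-1/2}\big(\psi_y,\sqrt\beta e_1,\ldots,\sqrt\beta e_J\big)
$$
purifies $\rho_y$. It satisfies $\bra\Phi_y|\partial_u\Phi_y\ket=0$ and $\|\partial_u\Phi_y\|^2\le1/Z$, so $\Psi_y=\Phi_y^{\otimes n}$ has $\|\partial_u\Psi_y\|^2\le n/Z$. The vectors $\Psi_y$ span a finite-dimensional space, on which any measurement has a positive matrix density $D(\omega)$ with respect to a finite measure. The outcome density $q_y=\bra\Psi_y|D\Psi_y\ket$ is smooth in $y$, and
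$$
(\partial_uq_y)^2\le4q_y\,\bra\partial_u\Psi_y|D\,\partial_u\Psi_y\ket .
$$
The Fisher information $\int(\partial_uq_y)^2/q_y$ of any measurement on $n$ copies is therefore at most $4n/Z$.

A sharp momentum measurement carries much less. Its outcome density is $G/Z$ with $G=|\hat\psi_y|^2+\beta\sum_i|\hat e_i|^2$, so its Fisher information is at most
$$
\frac1Z\int\frac{(\partial_uG)^2}G\le\frac4Z\int\frac{|\hat\psi_y|^2\,|\hat e_u|^2}{G}.
$$
On $[-2\sqrt\ell,2\sqrt\ell]$ we use $|\hat\psi_y|^2\le G$ and $1-g\le4\ell^{-1/2}$, which bounds this part of the last integral by $16/\ell$. On the complement we use $|\hat e_u|^2\le G/\beta$, which bounds the remaining part by $2(n^{-4}+|y|^2)/\beta$. Both bounds tend to zero. By additivity, the total information in case (iii) is thus at most $(4\nu+o(1))n$. The same bound with $\nu=1$ covers case (ii).

Now let $p_y$ be the position density of $\rho_y$, and put $v_i=2h_0h_i$. Mehler's formula
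$$
\sum_{i\ge0}z^ih_i(x)^2=\frac{e^{-x^2(1-z)/(1+z)}}{\sqrt{\pi(1-z^2)}},\qquad 0\le z<1,
$$
gives $\sum_iz^i\|h_0h_i\|^2=(2\pi(1-z))^{-1/2}$. Consequently
$$
V=\sum_{i=1}^J\|v_i\|^2=\frac4{\sqrt{2\pi}}\sum_{i=1}^J\binom{2i}i4^{-i}\sim\frac{4\sqrt{2J}}\pi\sim4(1-2\delta)\,n\,r_n .
$$
Differentiating $p_y$, we find
$$
Z\,\partial_ip_y-v_i=-2h_0\,g(P)h_i+2e_ye_i-p_y\,\partial_iZ .
$$
Summed over $i$, the squared $L^2$ norms of the first term on the right are at most $4\|h_0(Q)g(P)\|_{HS}^2=\frac2\pi\|g\|_2^2=O(\ell^{3/4})$. Those of the other two are at most $16J|y|^2$ and $\|p_y\|_\infty|\nabla Z|^2$, which tend to zero. Since $V$ is of order $\ell$, we conclude that $\sum_i\bra\partial_ip_y|v_i\ket=(1+o(1))V$.

Give $y$ the prior density $\mu(y)=\prod_i\Delta^{-1}\cos^2(\pi y_i/2\Delta)$, and let $s_i=\partial_i\log(\mu q_y)$. With expectations taken over both $y$ and the outcome, the matrix $(\Ex s_is_{i'})$ is the mean Fisher information matrix plus $\pi^2\Delta^{-2}=o(n)$ times the identity. Hence $\Ex\|\sum_is_iv_i\|^2\le(4\nu+o(1))nV$. For any estimator $\tilde p$ with finite worst-case error, integration by parts in $y$ gives
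$$
\Ex\Big\bra\tilde p-p_y\,\Big|\sum_is_iv_i\Big\ket=\Ex\sum_i\bra\partial_ip_y|v_i\ket=(1+o(1))V ,
$$
because $\mu$ vanishes on the boundary of the cube. By the Cauchy--Schwarz inequality,
$$
\Ex\|\tilde p-p_y\|_2^2\ge(1-o(1))\frac V{4\nu n}=(1-2\delta-o(1))\,\frac{r_n}\nu .
$$
Since $\delta$ was arbitrary, (ii) and (iii) follow.

For (iv), take $t=\sqrt{8\log n}$ and $\epsilon=c_0e^{-\gamma t}$, where $c_0>0$ satisfies $(1+c_0)^2\Lambda_0\le\Lambda$. The unit vectors $(1+\epsilon^2)^{-1/2}(1\pm i\epsilon e^{itQ})h_0$ define states in $\cS$. Their position densities differ by $4\epsilon(1+\epsilon^2)^{-1}h_0(x)^2\sin tx$, whose $L^2$ norm is of order $\epsilon$. The overlap of $h_0$ with the coherent state centred at $z\in\R^2$ has modulus $e^{-|z|^2/4}$. The $L^1$ distance of the two Husimi densities is therefore at most
$$
\frac{4\epsilon}{2\pi}\int_{\R^2}e^{-|z|^2/4}\,e^{-|z-(0,t)|^2/4}\,dz=4\epsilon e^{-t^2/8}=\frac{4\epsilon}n .
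$$
The distributions of $n$ outcomes then have $L^1$ distance at most $4\epsilon\to0$. For every outcome, any estimate misses one of the two position densities by at least half their distance. Its error in one of the two states is thus at least a constant times $\epsilon^2$. This completes the proof of (C).

Statement (B) has two limitations. Its constants are very large, so it should be read as an asymptotic result. Moreover, while it covers the smooth double-slit states for which the moment method fails \cite{BKL}, it does not cover slits with sharp edges, whose kinetic energy is infinite. We close with a six-port version of the scheme which has small constants and needs no energy bound, at the price of an arbitrarily small loss.

Fix $X,\lambda>0$ and an integer $m\ge0$. Let $\Pi$ be the projection onto $L^2[-X,X]$, and let $\Pi_0\le\Pi$ project onto the modes $e^{i\pi lx/X}$, $|l|\le m$, of that interval. Put $\Pi_1=\Pi-\Pi_0$, $\Pi_2=I-\Pi$ and $z=1+4\lambda^2$. The Kraus operators are $z^{-1/2}$ times
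\begin{align*}
&\lambda I,\qquad\tfrac1{\sqrt2}\big(\lambda(\Pi_0+\tfrac12\Pi_1)\pm\Pi_1\big)&&\text{(followed by a measurement of $Q$)},\\
&\lambda I,\qquad\tfrac1{\sqrt2}\big(\lambda(\Pi+\tfrac12\Pi_2)\pm\Pi_2\big)&&\text{(followed by a measurement of $P$)}.
\end{align*}
Their squares add up to at most $(4\lambda^2I+\Pi_1+\Pi_2)/z\le I$, and we again add a no-detection outcome. For a bounded function $u$, the weights $\pm(z/\lambda)u$ on the first pair of ports have the expectation of $\Pi u(Q)\Pi-\Pi_0u(Q)\Pi_0$. On the second pair they have the expectation of $u(P)-\Pi u(P)\Pi$. The weight $(z/\lambda^2)u$ on a direct port $\lambda I$ has the expectation of $u(Q)$ or $u(P)$.

For momentum we use the direct port if $|t|\le2X$, and the pair otherwise, since then $\Pi e^{itP}\Pi=0$. With $\tau=1-\tr[\rho\Pi_0]$, this gives $v(t)=z/\lambda^2$ in the first case and $v(t)\le z(1+\tau/\lambda^2)$ in the second.

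For position we write $e^{itx}1_{[-X,X]}=u_t+u_t'$, where $u_t$ is the part of the Fourier series with $|l|\le2m$. Then $\Pi_0u_t'(Q)\Pi_0=0$, so we may assign $u_t'$ to the pair and $e^{itx}-u_t'$ to the direct port. In a vector state this gives
$$
v(t)=\frac z{\lambda^2}\Big(\|\Pi_2\psi\|^2+\|u_t\psi\|^2+\|u_t'\Pi_1\psi\|^2\Big)+z\,\big\|u_t'(\Pi_0+\tfrac12\Pi_1)\psi\big\|^2 .
$$
Let $K_0=\max\{2X,\pi(4m+1)/(2X)\}$. For $|x|\le X$, Plancherel's theorem gives $\int|u_t(x)|^2dt=\pi(4m+1)/X\le2K_0$, and hence $\int_{-K}^K|u_t'(x)|^2dt\le2(\sqrt K+\sqrt{K_0})^2$. \emph{In every state, for position and momentum alike, we therefore have}
\begin{equation}\label{sixport}
\frac1{2K}\int_{-K}^Kv(t)\,dt\le(1+4\lambda^2)\Big(1+\sqrt{K_0/K}\Big)^2\Big(1+\frac{\tau+K_0/K}{\lambda^2}\Big).
\end{equation}

If $\tau\le\tau_0$ and $\lambda^2=\sqrt{\tau_0}/2$, the limit of the right-hand side as $K\to\infty$ is at most $(1+2\sqrt{\tau_0})^2$. This is below the value $2$ of the equal division as soon as the core $\Pi_0$ holds $96\%$ of the state. By taking first $X$ and then $m$ large, one can make $\tau_0$ arbitrarily small on any set of states that is compact in trace norm. The scheme consists of an aperture, a mode filter, attenuation and two-path interference, followed by ordinary position or momentum detection. The filters are not Gaussian operations, and we leave open how to realize them for the quadratures of a field mode.

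\end{document}
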